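\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\del}{\partial}
\newcommand{\bz}{{\bar z}}
\DeclareMathOperator{\area}{Area}

\begin{document}

\title[Flat minimisers of the first Dirac eigenvalue]{Flat minimisers of the first Dirac eigenvalue on tori: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which metric of unit area in a given conformal class on the torus has the smallest positive Dirac eigenvalue? Karpukhin, M\'etras and Polterovich showed that for long tori it is the flat one. Their argument depends on Ammann's existence theorem and on an energy gap for harmonic tori coming from quaternionic holomorphic geometry. We give a short proof which uses neither. It covers the whole range of their theorem, for trivial and non-trivial spin structures, and includes uniqueness. Its main steps are an explicit pointwise bound and Wirtinger's inequality.
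\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Dirac operator on tori}
Let $a\in\RR$, $b>0$, and let $\TT=\CC/(\ZZ+(a+ib)\ZZ)$ be the torus with the flat metric $g_{a,b}=|dz|^2$, where $z=x+iy$. The rectangle $[0,1]\times[0,b]$ is a fundamental domain. Integrals are taken over $\TT$ with respect to $dx\,dy$ unless indicated otherwise, and $\Delta=\del_x^2+\del_y^2$.

We keep the conventions of \cite[Section 3.2]{KMP}. A \emph{spinor} is a function $\psi=(\psi_+,\psi_-)\colon\CC\to\CC^2$ such that
\begin{equation}\label{eq:period}
\psi(z+1)=\psi(z),\qquad \psi(z+a+ib)=(-1)^d\,\psi(z).
\end{equation}
Here $d=2$ for the trivial spin structure $S=S_0$, and $d=1$ for the non-trivial spin structure $S=S_1$. Every non-trivial spin structure takes this form in a suitable basis of the lattice. The flat Dirac operator
\[
\D\psi=2\,(\del_z\psi_-,\,-\del_\bz\psi_+)
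\]
is symmetric and satisfies $\D^2=-\Delta$. The Dirac operator of a smooth conformal metric $g=e^{2\omega}g_{a,b}$ is $\D_g=e^{-\omega}\D$. We write $\lambda_1(g,S)$ for its smallest positive eigenvalue and set
\[
\bar\lambda_1(g,S)=\lambda_1(g,S)\area(\TT,g)^{1/2},\qquad
\Lambda_1(\TT,[g_{a,b}],S)=\inf_{g\in[g_{a,b}]}\bar\lambda_1(g,S).
\]
Throughout the paper $\kappa=d\pi/b$. The spinor
\begin{equation}\label{eq:flat}
\psi_0=\tfrac{1}{\sqrt2}\,e^{i\kappa y}(1,1)
\end{equation}
satisfies $|\psi_0|=1$ and $\D\psi_0=\kappa\psi_0$. Hence $\bar\lambda_1(g_{a,b},S)\le d\pi/\sqrt b$.

\subsection{Conformal minimisers}
Our aim is a simple proof of the following theorem.

\begin{theorem}\label{thm:main}
Suppose that $b\ge 2\pi$ if $S=S_0$, and $b\ge\pi/2$ if $S=S_1$. Then, for every $a$,
\[
\Lambda_1(\TT,[g_{a,b}],S)=\bar\lambda_1(g_{a,b},S)=\frac{d\pi}{\sqrt b},
\]
and the only smooth minimisers are the constant multiples of $g_{a,b}$.
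\end{theorem}

Apart from the endpoint values of $b$, this result is due to Karpukhin, M\'etras and Polterovich \cite[Theorems 1.7 and 3.5]{KMP}. They obtain a minimiser from Ammann's existence theorem \cite{Am} and associate with it a harmonic map $\TT\to\mathbb{S}^2$. The theorem of Eells and Wood \cite{EW} is used to show that this map has degree zero, and so its energy is below $4\pi$. The decisive step is \cite[Corollary 6.6]{FLPP}, by which such a map takes values in a circle. That result rests on the spectral curves of harmonic tori and on the quaternionic Pl\"ucker formula.

None of these results is used below. Beyond calculus, we need only the Sobolev and Rellich theorems, linear elliptic theory on a flat torus, and the maximum principle.

\subsection{Rigidity for the cubic Dirac equation}
For both spin structures, the assumption of Theorem~\ref{thm:main} says that $b\kappa^2\le2\pi$. The central point is that this bound leaves no room for non-flat solutions of the Euler--Lagrange equation.

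\begin{theorem}\label{thm:rigid}
Let $b\ge\pi/2$ and $\mu>0$. Suppose that a bounded spinor $\psi\not\equiv0$ is a weak solution of
\[
\D\psi=U\psi,\qquad\text{where}\quad U=\mu|\psi|^2\quad\text{and}\quad\int U^2\le2\pi .
\]
Then $U$ is constant and $U\ge\kappa$.
\end{theorem}

The function $\log U$ solves a sinh-Gordon equation, so its $x$-derivative solves the linearised equation. We show that the potential of the latter is less than $38$. Since $38<4\pi^2$, Wirtinger's inequality forces the derivative to vanish. The estimate behind the number $38$ also gives compactness for subcritical approximations, and so it replaces the existence theorem as well.

\begin{remark}
Several ingredients have earlier sources. The scheme of proving one-dimensional symmetry from a pointwise bound and a Poincar\'e inequality follows the work of Cabr\'e, Lucia and Sanch\'on \cite{CLS} on the mean field equation. The reduction to the sinh-Gordon equation is classical for tori of constant mean curvature, and so is the use of its linearisation, see \cite{PS,RR}. Lemma~\ref{lem:sup} is a weaker form of the mean value inequality of Bandle and Suzuki \cite{Ba,Su}, for which we give a direct proof without isoperimetric inequalities. The functional in Section~\ref{sec:min} goes back to Lott \cite{Lo}, and its subcritical approximation is taken from Ammann \cite[Section 2]{Am}. We prove everything that we use from these works.
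\end{remark}

\begin{remark}
For $S=S_0$ the flat metric is expected to be a minimiser whenever $b\ge\pi$, see \cite[Conjecture 1.8]{KMP}. We do not settle the range $\pi\le b<2\pi$.
\end{remark}

\subsection{Plan of the paper}
Section~\ref{sec:rigid} contains the pointwise bound and the proof of Theorem~\ref{thm:rigid}. In Section~\ref{sec:min} we deduce a sharp Sobolev-type inequality, from which Theorem~\ref{thm:main} follows by H\"older's inequality.

\section{Solutions of small area}\label{sec:rigid}

In this section we assume only that $b\ge\pi/2$.

\subsection{Two identities}
Given a spinor $\psi$, put
\[
f=\psi_+,\qquad h=\bar\psi_-,\qquad \rho=|f|^2+|h|^2,\qquad q=2(fh_z-hf_z).
\]
By \eqref{eq:period}, both $\rho$ and $q$ are functions on $\TT$. The next lemma contains the Gauss and Codazzi equations of the spinor representation of surfaces, cf.\ \cite{Ta}.

\begin{lemma}\label{lem:GC}
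Let $\D\psi=U\psi$ with $U$ real. On any open set where $\psi$ and $U$ are smooth and $\rho>0$, one has
\begin{equation}\label{eq:GC}
\Delta\log\rho=\frac{|q|^2}{\rho^2}-U^2,\qquad q_\bz=\rho U_z-U\rho_z .
\end{equation}
\end{lemma}

\begin{proof}
The equation reads
\begin{equation}\label{eq:fh}
2f_\bz=-U\bar h,\qquad 2h_\bz=U\bar f .
\end{equation}
It implies
\[
\rho_z=\bar ff_z+\bar hh_z,\qquad
4f_{z\bz}=-2U_z\bar h-U^2f,\qquad
4h_{z\bz}=2U_z\bar f-U^2h .
\]
Therefore
\[
q_\bz=2(f_\bz h_z-h_\bz f_z)+2(fh_{z\bz}-hf_{z\bz})=-U\rho_z+\rho U_z
\]
and $\Delta\rho=4(|f_z|^2+|h_z|^2)-U^2\rho$. Lagrange's identity gives
\[
4\rho\,(|f_z|^2+|h_z|^2)=4|\rho_z|^2+|q|^2 .
\]
It remains to substitute the last two formulas into $\Delta\log\rho=\Delta\rho/\rho-4|\rho_z|^2/\rho^2$.
\end{proof}

\subsection{A pointwise bound}

\begin{lemma}\label{lem:sup}
Let $U$ be a smooth positive function on $\TT$ such that $-\Delta\log U\le U^2$ and $\int U^2\le2\pi$. Then $U^2<18$.
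\end{lemma}

\begin{proof}
We lift $U$ to $\CC$ and may assume that its maximum $M$ is attained at $0$. For $t\in\RR$ let $r=e^t/(\sqrt2M)$. Let $m(t)$ be the mean value of $\log(U/M)$ on the circle $|z|=r$, and let
\[
A(t)=\frac1{2\pi}\int_{|z|<r}U^2 .
\]
The divergence theorem, Jensen's inequality on the circle and the bound $U\le M$ give, respectively,
\[
m'\ge-A,\qquad A'\ge\tfrac12e^{2(t+m)},\qquad A\le\tfrac14e^{2t}.
\]
Since $m(-\infty)=0$, the first and third inequalities imply $m(0)\ge-1/8$. Set $w=t+m+1/8$ and $k=e^{3/8}$. Using $e^{s-1}\ge s$, we get
\[
w(0)\ge0,\qquad w'\ge1-A,\qquad A'\ge\tfrac12k^2e^{2w-1}\ge k^2w .
\]
Hence, for $0\le t\le\tau:=\pi/(2k)$,
\[
\frac{d}{dt}\big((A-1)\sin kt+kw\cos kt\big)
=(A'-k^2w)\sin kt+k(w'+A-1)\cos kt\ge0 .
\]
Comparing the values at $0$ and $\tau$, we find $A(\tau)-1\ge kw(0)\ge0$. As $k>1.44$, we have $\tau<1.091<\log3$. Since $A$ is strictly increasing, $A(\log3)>1$. In other words, the integral of $U^2$ over the disc $|z|<3/(\sqrt2M)$ exceeds $2\pi$.

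If $M^2\ge18$, this disc has radius at most $1/2$. It then embeds in $\TT$, because non-zero lattice vectors have length at least $1$. This contradicts $\int U^2\le2\pi$.
\end{proof}

\begin{proposition}\label{prop:bound}
Let $2<p\le4$ and $\mu>0$. Suppose that a bounded spinor $\psi\not\equiv0$ is a weak solution of $\D\psi=U\psi$, where $U=\mu|\psi|^{p-2}$ and $W:=\int U^2\le2\pi$. Then $\psi$ is smooth and has no zeroes, and $U^2<18$.
\end{proposition}

\begin{proof}
By the $L^r$ and Schauder estimates, $\psi$ is of class $C^1$ and is smooth away from its zeroes. Suppose that $\psi(z_0)=0$, so that $\rho=O(|z-z_0|^2)$. Let $u$ solve $\Delta u=W\delta_{z_0}-U^2$ on $\TT$. As $U$ is bounded, $u$ is continuous away from $z_0$, and $u=\frac{W}{2\pi}\log|z-z_0|+O(1)$ near $z_0$. Since $W\le2\pi$, the function $\rho e^{-u}$ extends continuously to $\TT$ and vanishes at $z_0$. Where it is positive, its logarithm is subharmonic by \eqref{eq:GC}. By the strong maximum principle, the closed set on which $\rho e^{-u}$ attains its positive maximum is also open. This set is thus all of $\TT$, although it does not contain $z_0$, a contradiction.

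So $\psi$ has no zeroes and is smooth. Now \eqref{eq:GC} gives
\[
-\Delta\log U=-\tfrac{p-2}{2}\,\Delta\log\rho\le U^2,
\]
and Lemma~\ref{lem:sup} applies.
\end{proof}

\subsection{Rigidity}
If $v$ is the $x$-derivative of a smooth function or spinor on $\TT$, then $v$ has zero mean on each horizontal circle. These circles have length $1$, so Wirtinger's inequality yields
\begin{equation}\label{eq:Wirt}
4\pi^2\int|v|^2\le\int|\nabla v|^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Proposition~\ref{prop:bound}, $\psi$ is smooth and $0<U^2<18$. Since $U=\mu\rho$, the second identity in \eqref{eq:GC} shows that $q$ is holomorphic on $\TT$, and hence constant. Put $V=|q|/\rho$. Then $c=UV$ is a constant, and the first identity becomes the sinh-Gordon equation
\begin{equation}\label{eq:sinh}
-\Delta\log U=U^2-V^2 .
\end{equation}
Integrating it, we get $\int V^2=\int U^2\in(0,2\pi]$. In particular $c>0$, and $V=c/U$ satisfies $-\Delta\log V=V^2-U^2\le V^2$. By Lemma~\ref{lem:sup}, $V^2<18$. Moreover, $bc=\int UV\le2\pi$, so $c\le4$. Expanding $(18-U^2)(18-V^2)>0$, we obtain
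\[
U^2+V^2<18+\frac{c^2}{18}<19 .
\]

Let $v=\del_x\log U=-\del_x\log V$. Differentiating \eqref{eq:sinh} gives $-\Delta v=2(U^2+V^2)v$, and therefore
\[
\int|\nabla v|^2\le38\int v^2 .
\]
As $38<4\pi^2$, it follows from \eqref{eq:Wirt} that $v=0$. Thus $U$ depends only on $y$.

Consequently, $\D\psi_x=U\psi_x$ and
\[
\int|\nabla\psi_x|^2=\int|\D\psi_x|^2\le18\int|\psi_x|^2 .
\]
By \eqref{eq:Wirt} again, $\psi_x=0$. The Dirac equation now reduces to
\[
\del_y(\psi_+\pm\psi_-)=\pm iU(\psi_+\pm\psi_-).
\]
Both functions $|\psi_+\pm\psi_-|$ are therefore constant, and so is $U=\mu|\psi|^2$. Finally, \eqref{eq:period} gives $e^{iUb}=(-1)^d$. Since $U>0$, this implies $Ub\ge d\pi$.
\end{proof}

\section{Minimisers on the torus}\label{sec:min}

From now on $b$ is as in Theorem~\ref{thm:main}, so that $b\ge\pi/2$ and $b\kappa^2\le2\pi$. The norms $\|\cdot\|_r$ and the real $L^2$ pairing $(\cdot,\cdot)$ are taken with respect to the \emph{probability} measure $b^{-1}dx\,dy$. In particular, $\|\cdot\|_r$ is non-decreasing in $r$, and
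\begin{equation}\label{eq:small}
\|U\|_2\le\kappa\quad\Longrightarrow\quad\int U^2\le2\pi .
\end{equation}

\subsection{A sharp Sobolev-type inequality}

\begin{proposition}\label{prop:Sob}
Every smooth spinor $\psi$ satisfies $\kappa\,(\D\psi,\psi)\le\|\D\psi\|_{4/3}^2$.
\end{proposition}

\begin{proof}
For $1<r<\infty$, let $X_r$ be the space of $L^r$ spinors orthogonal to $\ker\D$. By elliptic theory, $\D$ has a bounded symmetric inverse $G\colon X_r\to W^{1,r}\cap X_r$. For $3\le p\le4$ and $p'=p/(p-1)$, define $\mu_p$ by
\[
\mu_p^{-1}=\sup\big\{(G\phi,\phi):\ \phi\in X_{p'},\ \|\phi\|_{p'}\le1\big\}.
\]
The embedding $W^{1,4/3}\subset L^4$, the monotonicity of the norms and the test spinor \eqref{eq:flat} show, in this order, that $0<\mu_4\le\mu_p\le\kappa$. For smooth $\psi$ we have $\D\psi\in X_{p'}$ and $G\D\psi-\psi\in\ker\D$, whence
\[
\mu_p\,(\D\psi,\psi)\le\|\D\psi\|_{p'}^2 .
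\]
It is thus enough to prove that $\mu_p\to\kappa$ along a sequence $p\uparrow4$.

Let $p<4$. The embedding $W^{1,p'}\subset L^p$ is compact, so the supremum is attained at some $\phi$ with $\|\phi\|_{p'}=1$. Set $\psi_p=|\phi|^{p'-2}\phi$. By the Lagrange multiplier rule, $\mu_pG\phi-\psi_p$ is orthogonal to $X_{p'}$, and so it lies in $\ker\D$. Hence $\D\psi_p=\mu_p\phi$, that is,
\[
\D\psi_p=U_p\psi_p,\qquad U_p=\mu_p|\psi_p|^{p-2},\qquad\|\psi_p\|_p=1 .
\]
The spinor $\psi_p$ is bounded, by the usual bootstrap. Indeed, if $\psi_p\in L^r$ with $p\le r<\infty$, then $\psi_p\in W^{1,r/(p-1)}$. As long as $r/(p-1)<2$, the Sobolev embedding lowers $1/r$ by $\frac12-\frac{p-2}{r}\ge\frac{4-p}{2p}>0$. After finitely many steps, $\psi_p\in W^{1,s}$ for some $s>2$.

Since $\|U_p\|_2\le\|U_p\|_{p/(p-2)}=\mu_p\le\kappa$, Proposition~\ref{prop:bound} applies by \eqref{eq:small}, and gives
\[
|\psi_p|^{p-2}\le\sqrt{18}/\mu_4 .
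\]
Thus $\psi_p$ and $\D\psi_p$ are bounded uniformly in $p\in[3,4)$, and the family $\psi_p$ is bounded in $W^{1,3}$. Along a sequence $p\uparrow4$, the spinors $\psi_p$ converge uniformly to a spinor $\eta$, and $\mu_p\to\mu\in(0,\kappa]$. In the limit, $\|\eta\|_4=1$ and $\D\eta=U\eta$ with $U=\mu|\eta|^2$. As $\|U\|_2=\mu\le\kappa$, Theorem~\ref{thm:rigid} applies and gives $U\ge\kappa$. Therefore $\mu=\kappa$.
\end{proof}

\subsection{Minimality and uniqueness of the flat metric}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g=e^{2\omega}g_{a,b}$ be a smooth metric, and let $\psi$ be an eigenspinor for $\lambda_1(g,S)$. Then $\D\psi=U\psi$ with $U=\lambda_1(g,S)e^\omega>0$, and $\bar\lambda_1(g,S)=\sqrt b\,\|U\|_2$. By Proposition~\ref{prop:Sob} and H\"older's inequality,
\begin{equation}\label{eq:Holder}
\kappa\,(U\psi,\psi)\le\|U\psi\|_{4/3}^2\le\|U^{1/2}\|_4^2\,\|U^{1/2}\psi\|_2^2=\|U\|_2\,(U\psi,\psi).
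\end{equation}
Hence $\bar\lambda_1(g,S)\ge\kappa\sqrt b=d\pi/\sqrt b$. In view of \eqref{eq:flat}, the flat metric attains this bound.

If $g$ is a minimiser, then $\|U\|_2=\kappa$ and equality holds throughout \eqref{eq:Holder}. Equality in H\"older's inequality means that $U^2$ is proportional to $U|\psi|^2$, so $U=\mu|\psi|^2$ for some $\mu>0$. By \eqref{eq:small} and Theorem~\ref{thm:rigid}, $U$ is constant, and hence so is $\omega$.
\end{proof}

\begin{remark}
The link with harmonic maps \cite[Theorem 1.6]{KMP} was not needed above, but it also follows quickly from \eqref{eq:fh}. Let $\psi_1,\dots,\psi_n$ be eigenspinors on any spin surface, with the same eigenvalue $\lambda$ and with $\sum|\psi_j|_g^2=1$. In a conformal chart where $g=e^{2\omega}|dz|^2$, form the columns $F=(f_1,h_1,\dots,f_n,h_n)^T$ and $H=(-\bar h_1,\bar f_1,\dots,-\bar h_n,\bar f_n)^T$. Then $H\perp F$ and $|F|^2=e^\omega$, and \eqref{eq:fh} gives $2F_\bz=\lambda|F|^2H$ and $2H_z=-\lambda|F|^2F$. The projector $P=FF^*/|F|^2$ thus satisfies $2P_\bz P=\lambda HF^*$. Differentiating, we get
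\[
(\Delta P)P+4P_z^*P_z=\lambda^2|F|^2(HH^*-FF^*).
\]
So $(\Delta P)P$ is Hermitian, that is, $[\Delta P,P]=0$. This is the harmonic map equation for the map $[F]$ into $\mathbb{CP}^{2n-1}$.
\end{remark}

\begin{thebibliography}{FLPP}

\bibitem[Am]{Am} B. Ammann, \emph{The smallest Dirac eigenvalue in a spin-conformal class and cmc immersions}, Comm. Anal. Geom. \textbf{17} (2009), 429--479; arXiv:math/0309061.

\bibitem[Ba]{Ba} C. Bandle, \emph{Isoperimetric inequalities and applications}, Pitman, 1980.

\bibitem[CLS]{CLS} X. Cabr\'e, M. Lucia and M. Sanch\'on, \emph{A mean field equation on a torus: one-dimensional symmetry of solutions}, Comm. Partial Differential Equations \textbf{30} (2005), 1315--1330.

\bibitem[EW]{EW} J. Eells and J. C. Wood, \emph{Restrictions on harmonic maps of surfaces}, Topology \textbf{15} (1976), 263--266.

\bibitem[FLPP]{FLPP} D. Ferus, K. Leschke, F. Pedit and U. Pinkall, \emph{Quaternionic holomorphic geometry: Pl\"ucker formula, Dirac eigenvalue estimates and energy estimates of harmonic $2$-tori}, Invent. Math. \textbf{146} (2001), 507--593; arXiv:math/0012238.

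\bibitem[KMP]{KMP} M. Karpukhin, A. M\'etras and I. Polterovich, \emph{Dirac eigenvalue optimisation and harmonic maps to complex projective spaces}, arXiv:2308.07875.

\bibitem[Lo]{Lo} J. Lott, \emph{Eigenvalue bounds for the Dirac operator}, Pacific J. Math. \textbf{125} (1986), 117--126.

\bibitem[PS]{PS} U. Pinkall and I. Sterling, \emph{On the classification of constant mean curvature tori}, Ann. of Math. (2) \textbf{130} (1989), 407--451.

\bibitem[RR]{RR} M. Ritor\'e and A. Ros, \emph{Stable constant mean curvature tori and the isoperimetric problem in three space forms}, Comment. Math. Helv. \textbf{67} (1992), 293--305.

\bibitem[Su]{Su} T. Suzuki, \emph{Global analysis for a two-dimensional elliptic eigenvalue problem with the exponential nonlinearity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{9} (1992), 367--397.

\bibitem[Ta]{Ta} I. A. Taimanov, \emph{Two-dimensional Dirac operator and surface theory}, arXiv:math/0512543.

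\end{thebibliography}

\end{document}
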